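# Global well-posedness of the periodic quintic gKdV equation in $H^{1/2}$, and of higher defocusing equations in $H^{3/4-1/k}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the defocusing quintic generalized KdV equation on the circle is globally well-posed in $H^s$ for every $s\ge\frac12$. This is the full range of the known local theory, and it improves the condition $s>\frac59$ of Bao and Wu. The same holds for the focusing equation below the ground state mass. For every defocusing polynomial nonlinearity of odd degree $k+1\ge5$ we obtain global well-posedness for $s\ge\frac34-\frac1k$.

## 1. Introduction

We consider real-valued solutions of
$$u_t+u_{xxx}=\partial_xF(u),\qquad F(u)=\sum_{\ell=1}^k c_\ell u^{\ell+1},\qquad u(0)=u_0\in H^s(\mathbb T),\tag{1.1}$$
where $c_\ell\in\mathbb R$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. Other periods reduce to this one by scaling.

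**Known results.** Colliander, Keel, Staffilani, Takaoka and Tao [4] developed the local theory for $s\ge\frac12$ and showed that analytic well-posedness fails below $\frac12$. The best global results we know of below the energy space, for the non-integrable equations $F=u^{k+1}$, are the following.

- Bao and Wu [1] proved global well-posedness for $s\ge\frac12$ if $k=3$, and for $s>\frac59$ if $k=4$. They also note a small-data focusing version.
- For even $k\ge6$, the range $s>\frac{13}{14}-\frac2{7k}$ is indicated in [4], subject to a low-frequency difficulty that is not treated there.

See also the account in [10].

**Theorem 1.** *Let $k\ge4$ be even, let $s\ge s_k:=\frac34-\frac1k$, and let $u_0\in H^s(\mathbb T)$. Assume either*

*(a) $c_k>0$, or*

*(b) $k=4$, $c_4\le0$ and $|c_4|\,\|u_0\|_{L^2}^4<3\pi^2/4$.*

*Then the solution of (1.1) is global and depends continuously on $u_0$ in $C([-T,T];H^s)$ for every $T$. If $s<1$, then $\|u(t)\|_{H^s}\le C(u_0,s,F)(1+|t|)^{60}$.*

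| Nonlinearity | Previous range | Theorem 1 |
|---|---|---|
| $u^5$ | $s>5/9$ | $s\ge1/2$ |
| $-u^5$ | $s>5/9$, small data | $s\ge1/2$, below the ground state mass |
| $u^7$ | $s>37/42$ | $s\ge7/12$ |
| $u^{k+1}$, $k\ge6$ even | $s>\frac{13}{14}-\frac2{7k}$ | $s\ge\frac34-\frac1k$ |

Thus the gap between the local and global theories of the quintic equation is closed, endpoint included. Taking $c_4=0$ covers all polynomials of degree at most four, so Theorem 1 contains the whole main theorem of [1]. For $k\ge6$ we do not claim that $s_k$ is optimal.

**Method and credit.** We use the $I$-method with correction terms [3, 4] and a resonant decomposition, as in [1, 7]. Instead of iterating a local theory, we prove estimates averaged over the whole time interval. Strichartz estimates on frequency-dependent time intervals are used as in [6, 8]. Their derivation from decoupling follows [11]. Long-time estimates are combined with the $I$-method for periodic NLS in [5]. The improvement comes from three points:

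1. A normal form gives a long-time $L^6$ estimate (Lemma 5).
2. Up to a multiple of the resonance function, the energy flux has derivatives on five different factors (Lemma 7).
3. All multipliers are estimated in physical space, so low frequencies need not be bounded in $L^2$. This removes the difficulty for $k>4$.

## 2. Reduction to an almost conservation law

We use two facts from the local theory.

**(L1)** If $\frac12<s'\le s$, the existence time in $H^s$ depends only on $\|u_0\|_{H^{s'}}$ [10, Theorem 1]. In particular, higher regularity persists.

**(L2)** For $s\ge\frac12$, each datum has an $H^s$ neighbourhood on which solutions exist for a common time and depend continuously on the data. They are unique in the gauged space $Y^s$ of [4].

Theorem 2 of [4] is stated for small data, so the appendix derives (L2) from the estimates of that paper.

By (L1) we may assume $s<1$. For large $N$ put
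$$\mathbb T_N=\mathbb R/2\pi N\mathbb Z,\qquad \rho=N^{-2/k},\qquad L=\partial_t+\partial_x^3 .$$
The function $v(t,x)=\rho\,u(t/N^3,x/N)$ solves
$$Lv=\partial_xF_N(v),\qquad F_N(v)=\sum_\ell c_\ell\rho^{k-\ell}v^{\ell+1},\qquad x\in\mathbb T_N.\tag{2.1}$$
Let $I$ be the Fourier multiplier with symbol $m(\xi)=m_0(\xi/N)$. Here $m_0$ is smooth, even and nonincreasing in $|\xi|$, equals $1$ for $|\xi|\le1$, and equals $|\xi|^{s-1}$ for $|\xi|\ge2$. Set $p=k+2$ and
$$\mathcal E(v)=\frac12\|\partial_xIv\|_{L^2}^2+\sum_\ell\frac{c_\ell}{\ell+2}\int\rho^{k-\ell}v^{\ell+2}\,dx .$$
Note that $I$ does not act in the potential energy.

**Proposition 2.** *Let $\frac12\le s<1$, $R\ge1$ and $N\ge N_0(R,s,F)$. Let $v$ be a smooth real solution of (2.1) on $[0,T]$ satisfying*
$$\|\partial_xIv(t)\|_{L^2}+\|v(t)\|_{L^p}+N^{\frac2k-\frac12}\|v(t)\|_{L^2}\le R\qquad(0\le t\le T).\tag{2.2}$$
*Then $|\mathcal E(v(T))-\mathcal E(v(0))|\le C(R,s,F)\,(T+N^3)N^{-3-1/60}$.*

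**Proof of Theorem 1.** By the symmetry $(t,x)\mapsto(-t,-x)$ it suffices to treat $t\ge0$. Suppose first that $u_0$ is smooth, and put $X=\|\partial_xIv\|_{L^2}$. Then
$$X(N^3t)^2\sim N^{-1-4/k}\sum_{n\in\mathbb Z}\min(n^2,N^{4-4s}|n|^{2s})\,|\hat u(t,n)|^2.\tag{2.3}$$
Since $s\ge s_k$,
$$X(0)^2\lesssim\sum_n\min(n^2/N,|n|^{2s})\,|\hat u_0(n)|^2\lesssim\|u_0\|_{H^s}^2 .\tag{2.4}$$
Also $\|v(0)\|_{L^p}\to0$ and $\|\rho\|_{L^p(\mathbb T_N)}\to0$ as $N\to\infty$. By conservation of mass, the last term in (2.2) equals $\|u_0\|_{L^2}$.

While (2.2) holds, Hölder's inequality gives $\mathcal E=\frac12X^2+\frac{c_k}p\|v\|_{L^p}^p+o(1)$. Here $o(1)$ refers to $N\to\infty$ with $R$ fixed.

In case (b) we also use the sharp inequality $\|f\|_{L^6}^6\le\frac4{\pi^2}\|f\|_{L^2}^4\|f'\|_{L^2}^2$ on $\mathbb R$ [12]. Apply it to one period of $|Iv|-\min|Iv|$, cut at a zero and extended by zero. We have $\min|Iv|\le N^{-1/2}\|u_0\|_{L^2}$, and Bernstein's inequality gives $\|v-Iv\|_{L^6}\lesssim RN^{-2/3}$. Therefore
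$$\|v\|_{L^6}^6\le\tfrac4{\pi^2}\|u_0\|_{L^2}^4X^2+o(1).$$

In both cases it follows that $X^2+\|v\|_{L^p}^p\le C_0\mathcal E+o(1)$, with $C_0$ independent of $R$ and $N$. By Proposition 2, on any initial part of $[0,N^3T]$ where (2.2) holds,
$$X^2+\|v\|_{L^p}^p\le C_0X(0)^2+o(1)+C_R(1+T)N^{-1/60}.\tag{2.5}$$
Choose $R$ large in terms of $C_0$ and $\|u_0\|_{H^s}$. Then take any $N\ge C(1+T)^{60}$ with $C$ large. A continuity argument and (L1) show that $u$ exists on $[0,T]$ and that (2.5) holds throughout. By (2.3), $\|u(t)\|_{H^s}\lesssim(1+T)^{60}$ on $[0,T]$.

For general $u_0$, apply this to its Fourier truncations. The bounds are uniform. If $s>\frac12$, then (L1) and (L2) let us pass to the limit on $[0,T]$.

If $s=\frac12$, then $k=4$, and (2.3) gives $\sum_{|n|\ge N^2}|n||\hat u(t,n)|^2\lesssim X(N^3t)^2$. By (2.4), (2.5) and dominated convergence, this tends to zero as $N\to\infty$, uniformly in $t\le T$ and in the truncation. So the values of all the approximating solutions lie in one compact subset of $H^{1/2}$. On that set (L2) gives a uniform existence time, and we pass to the limit in finitely many steps. In all cases, continuous dependence follows from (L2). ∎

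The rest of the paper proves Proposition 2. From now on we write $u$ for its solution $v$, and $F$ for $F_N$. Constants may depend on $R,s,k$ and the $c_\ell$.

## 3. Space-time estimates

Put $T_0=T+N^3$ and $r=p/2$. Note that $3\le r\le k-1$. **All time norms are taken on $[0,T]$ with the measure $dt/T_0$**, whose total mass is at most $1$. We write $\|\cdot\|_q$ for the norm of $L^q_{t,x}$.

Fix an even smooth cutoff $\chi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For dyadic $K\ge1$ let $P_{\le K}=\chi(D/K)$. Set $P_1=P_{\le1}$, $P_K=P_{\le K}-P_{\le K/2}$ for $K\ge2$, and $u_K=P_Ku$. Define
$$a_K=\frac1{Km(K)},\qquad d_K=Ka_K,\qquad \beta_K=K^{-1}+N^{-1/2}.$$
Because $s\ge\frac12$,
$$1\le d_K\lesssim1+(K/N)^{1/2},\qquad a_{K'}\lesssim(K/K')^{1/2}a_K\ \text{ and }\ d_K\lesssim d_{K'}\quad(K\lesssim K').\tag{3.1}$$

A *piece of frequency $K$* is a fixed spatial translate of $u_K$. The constant $\rho$ also counts as a piece of frequency $1$. Thus $F(u)$ is a sum of products of exactly $k+1$ pieces. Every piece $f$ of frequency $K$ satisfies
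$$\|f\|_{L^\infty_tL^p_x}\lesssim1,\qquad \|f\|_{L^\infty_tL^k_x}^k\lesssim N^{1/8},\qquad \|f\|_\infty\lesssim K^{1/2}a_K\lesssim\min(K,N)^{-1/2}.\tag{3.2}$$
The middle bound holds because $\int|u|^k\le(\int u^2)^{2/k}(\int u^p)^{1-2/k}\lesssim N^{2(k-4)/k^2}$ and $16(k-4)\le k^2$.

A *wave of frequency $K$* is either a piece of frequency $K\ge2$, or $K^{-1}\partial_xf$ with $f$ a piece of frequency $K\ge1$. Waves are $O(a_K)$ in $L_t^\infty L^2_x$.

We write $A\lessapprox B$ if $A\le C_\varepsilon(NK)^\varepsilon B$ for every $\varepsilon>0$, where $K$ is the largest frequency involved. This absorbs logarithmic sums over lower frequencies. Sums over higher frequencies will converge by (3.1).

**Lemma 3.** *Let $\nu\ge N^{-3}$. Suppose that $z,z'$ are $O(1)$ in $L^\infty_tL^2_x$ and that $Lz,Lz'$ are $O(\nu)$ in $L^1_tL^2_x$. If $z$ has Fourier support in $|\xi|\sim K$ and $z'$ in $|\xi|\ll K$, then*
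$$\|z\|_6^6\lessapprox N^{-2}+\nu K^{-1},\qquad \|zz'\|_2^2\lesssim N^{-1}+\nu K^{-2}.$$

*Proof.* First let $z,z'$ be free solutions with $L^2$ norm $1$. We claim that for every interval $J$,
$$\int_J\!\int|z|^6\,dx\,dt\lessapprox |J|N^{-2}+K^{-1},\qquad \int_J\!\int|zz'|^2\,dx\,dt\lesssim|J|N^{-1}+K^{-2}.\tag{3.3}$$

We use the discrete restriction theorem of Bourgain and Demeter [2, Theorem 2.2]. It concerns an exponential sum with $\Theta^{-1}$-separated frequencies on a compact $C^2$ plane curve of nonzero curvature. Its $L^6$ average over any ball of radius $\Theta^2$ is at most $C_\varepsilon\Theta^\varepsilon$ times the $\ell^2$ norm of the coefficients. Apply this to the points $(n/\Theta,n^3/\Theta^3)$ and use periodicity in $x$. The result is
$$\int_{J'}\!\int_{\mathbb T}\Big|\sum_{|n|\sim\Theta}b_ne^{i(nx+n^3t)}\Big|^6dx\,dt\lesssim_\varepsilon\Theta^\varepsilon(|J'|+\Theta^{-1})\|b\|_{\ell^2}^6 .$$
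Rescaling with $\Theta=NK$ and $J'=N^{-3}J$ gives the first bound in (3.3).

For the second bound, fix the output frequency $\xi$. The time frequencies $(\xi-\xi')^3+\xi'^3$, with $\xi'\in\mathbb Z/N$ and $|\xi'|\ll K$, are $cK^2/N$-separated. For $\Delta$-separated $\tau_j$ one has $\int_J|\sum b_je^{i\tau_jt}|^2dt\lesssim(|J|+\Delta^{-1})\sum|b_j|^2$ by [9]. Plancherel's theorem in $x$ now gives the bound.

In general, divide $[0,T]$ into $O(\nu T_0)$ intervals $J$ with $\int_J(\|Lz\|_{L^2}+\|Lz'\|_{L^2})\,dt\le1$. By Duhamel's formula and Minkowski's inequality, (3.3) holds on each of them. Sum and divide by $T_0$. ∎

**Lemma 4.**

*(i) If $f$ is a piece of frequency $K$ and $G$ is a product of at least $r$ pieces, then $\|fG\|_2\lessapprox\beta_Ka_K$.*

*(ii) $\|Lu_K\|_2\lessapprox K\beta_Ka_K$.*

*(iii) If $f,f'$ are waves of frequencies $K\gg K'$, then $\|ff'\|_2\lessapprox\beta_Ka_Ka_{K'}$.*

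*(iv) If $f$ is a wave of frequency $K$, then $\|f\|_6\lessapprox\beta_K^{1/6}a_K$.*

*Proof.* By (3.2) and the arithmetic-geometric mean inequality, it suffices in (i) to take $G=g^r$ with $g$ a piece. For $K\lesssim1$ use $\|f\|_\infty\|g^r\|_2\lesssim1$.

For $0\le\gamma<1$, let (i)$_\gamma$, (ii)$_\gamma$, (iii)$_\gamma$ denote the statements with $K^{-\gamma}+N^{-1/2}$ in place of $\beta_K$. Statement (i)$_0$ follows from (3.2).

Assume (i)$_\gamma$. Every product contributing to $P_KF(u)$ has top frequency $\gtrsim K$ and has $k\ge r$ further factors. Summing by (3.1) gives (ii)$_\gamma$. Hence Lemma 3 applies to all normalized waves of frequency at most $K$, with $\nu\lessapprox K^{1-\gamma}+KN^{-1/2}$. Since $K^{-1}N^{-1/2}\le K^{-2}+N^{-1}$, this gives (iii)$_{\gamma'}$ with $\gamma'=(1+\gamma)/2$.

We now deduce (i)$_{\gamma'}$ for $K\gg1$. Let $K'$ be the frequency of $g$.

- If $2\le K'\ll K$, use (iii)$_{\gamma'}$.
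- If $K'\gtrsim K$, use $\|g\|_\infty^r\lesssim\min(K,N)^{-3/2}\lesssim\beta_K$.
- If $K'=1$, apply Lemma 3 with $z'=g^r$. Indeed, Bernstein's inequality gives $\|g_t\|_{L^p}\lesssim\|g\|_{L^p}+\|F(u)\|_{L^{p/(p-1)}}\lesssim1$. So $g^r$ and $L(g^r)$ are $O(1)$ in $L^\infty_tL^2_x$.

Finitely many iterations bring $\gamma$ within any given $\varepsilon$ of $1$. This proves (i)–(iii). Statement (iv) follows from (ii) and Lemma 3, or from Bernstein's inequality if $K=1$. ∎

Let $f_1,f_2$ be pieces of frequencies $K_1,K_2\ge2$, and let $G$ be a product of $\ell$ pieces. By (i) and Hölder's inequality, $\|f_2G^2\|_2\lessapprox\beta_{K_2}^{\min(1,2\ell/r)}a_{K_2}$. Hence
$$\|f_1f_2G\|_2\le\|f_1\|_6\|f_2\|_6^{1/2}\|f_2G^2\|_2^{1/2}\lessapprox\|f_1\|_6\|f_2\|_6^{1/2}\,\beta_{K_2}^{\min(1/2,\ell/r)}a_{K_2}^{1/2}.\tag{3.4}$$

Let $\partial_x^{-1}$ be the multiplier $1_{\xi\ne0}/(i\xi)$. Its kernel is a sawtooth function, so $\|\partial_x^{-1}f\|_{L^\infty}\le\|f\|_{L^1}$ uniformly in $N$.

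**Lemma 5 (long-time $L^6$ estimate).** *If $K\ge N^{1/2}$, then*
$$\|u_K\|_6^6\lessapprox N^{-3/8}\min(K,N)^{-1}a_K^6 .$$

*Proof.* In this range $\beta_K\sim N^{-1/2}$. Put $w=u_K$, $U=P_{\le cK}u$ with $c$ a small dyadic constant, and $V=F'(U)$. Then $\|U\|_\infty\lessapprox1$. By Lemma 4(iii), every piece $f$ of frequency $\sim K$ satisfies
$$\|U_xf\|_2+\|V_xf\|_2\lessapprox N^{-1/2}d_Ka_K.\tag{3.5}$$
Call a function *negligible* if its $L^1_tL^2_x$ norm is $\lessapprox N^{-3/8}d_Ka_K$.

We first show that $Lw-Vw_x$ is negligible. Expand $F(u)$ about $U$, and note that $P_KF(U)=0$. The linear term contributes $Vw_x+[\partial_xP_K,V]\tilde u$, where $\tilde u=\sum_{K/4\le K'\le4K}u_{K'}$. The kernel $\kappa$ of $\partial_xP_K$ satisfies $\int|y\kappa(y)|\,dy\lesssim1$. So the commutator is an average, of total mass $O(1)$, of products of translates of $V_x$ and $\tilde u$. It is negligible by (3.5).

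Each remaining product has two factors of frequency $\gtrsim K$ and $k-1$ other factors. By (3.4) and Lemma 4(iv), these products contribute $\lessapprox K\beta_K^{3/4}a_K^2$ in total, which is negligible.

Now let $\overline V(t)$ be the spatial mean of $V$, and set
$$\Phi=\partial_x^{-1}V,\qquad W=\partial_x^{-1}w,\qquad z=w-\tfrac13\Phi W,\qquad \tilde L=L-\overline V\partial_x .$$
By (3.2), $\|\Phi\|_\infty\lesssim N^{1/8}$ and $|\overline V|\lesssim N^{-7/8}$. The Leibniz rule gives
$$\tilde Lz=(Lw-Vw_x)-V_xw-\tfrac13\Phi\,\tilde LW+\tfrac13\overline V\Phi_xW-\tfrac13(L\Phi)W .$$
The first, second and fourth terms are negligible by the bounds above. So is the third, because $\|\tilde LW\|_2\lessapprox N^{-1/2}a_K$ by Lemma 4(ii).

For the last term use the identity
$$LV=F''(U)LU+\tfrac32\partial_x\big(F'''(U)U_x^2\big)-\tfrac12F''''(U)U_x^3 .$$
We have $\|F''(U)\|_2\lessapprox1$, since $k-1\ge r$. Lemma 4 gives $\|LU\|_2+\|U_x\|_2+\|U_x\|_3\lessapprox d_K$. Hence
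$$L\Phi=\tfrac32F'''(U)U_x^2+\Psi,\qquad \|\Psi\|_{L^1_tL^\infty_x}\lessapprox d_K^3 .$$
The term $\Psi W$ is negligible because $d_K^2/K\lesssim N^{-1/2}$. The term $F'''(U)U_x^2W$ is negligible by (3.5), because $\|U_x\|_\infty\lessapprox K$ and $KW$ is an average of translates of $w$.

Thus $\tilde Lz$ is negligible. The translation $x\mapsto x-\int_0^t\overline V$ converts $\tilde L$ into $L$ and preserves all these norms. The function $z$ has frequencies $|\xi|\sim K$ and is $O(a_K)$ in $L^\infty_tL^2_x$. Lemma 3 therefore gives
$$\|z\|_6^6\lessapprox(N^{-2}+N^{-3/8}d_K/K)\,a_K^6 .$$
Finally, $d_K/K\lesssim\min(K,N)^{-1}$, and $\|\Phi W\|_6\le CN^{1/8}K^{-1}\|w\|_6\le\|w\|_6$ for large $N$. ∎

We record one consequence. Let $f$ be a piece of frequency $M\gtrsim N$, and let $G$ be a product of $r$ pieces with largest frequency $K\lesssim M$. Then
$$\|fG\|_2\lessapprox N^{-1/2}a_Ma_K.\tag{3.6}$$
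For $K=1$ this is Lemma 4(i), and for $2\le K\ll M$ it is Lemma 4(iii). For $K\sim M$, (3.4) and Lemma 5 give the factor $N^{-11/32-1/4}\le N^{-1/2}$.

## 4. Multilinear forms

An *$n$-block* is a list $f_1,\dots,f_n$ of untranslated pieces with frequencies $K_1\ge\dots\ge K_n$. We write $M=K_1$ and consider only $M\gtrsim N$. Using Fourier series coefficients on $\mathbb T_N$, put
$$\Lambda(\sigma)=2\pi N\sum_{\xi_1+\dots+\xi_n=0}\sigma(\xi)\prod_j\hat f_j(\xi_j),\qquad \langle\sigma\rangle=\frac1{T_0}\int_0^T\Lambda(\sigma)\,dt .$$
These vanish unless $K_2\sim M$.

Consider measures $\mu$ on $\mathbb R^n$ such that $\sigma(\xi)=\int e^{i\xi\cdot y}d\mu(y)$ at all zero-sum lattice points in the frequency ranges of the block. Let $\|\sigma\|$ be the infimum of their total variations. Then $\Lambda(\sigma)$ is an average of integrals $\int\prod_j f_j(x+y_j)\,dx$, to which Section 3 applies. We still denote the translated pieces by $f_j$.

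We write $\sigma=\mathcal O(B)$ for $\|\sigma\|\lesssim B$. This norm is submultiplicative, so Neumann series may be used. A smooth function of linear forms in $\xi$ is $\mathcal O(B)$ if it is supported at scale $\lambda$ and has derivatives $O(B\lambda^{-|\alpha|})$. The indicator that a partial sum of the $\xi_j$ vanishes is $\mathcal O(1)$.

Put
$$\Omega=\sum_j\xi_j^3,\qquad \eta=\xi_1+\xi_2,\qquad Q_{ij}=\xi_i^2-\xi_i\xi_j+\xi_j^2 .$$
Note that $1/Q_{12}=\mathcal O(M^{-2})$. Differentiating in time gives
$$\frac d{dt}\Lambda(\sigma)=i\Lambda(\Omega\sigma)+\sum_j\Lambda(\sigma;f_1,\dots,Lf_j,\dots,f_n).\tag{4.1}$$

We need two ways of dividing by $\Omega$. First, $\Omega=3\xi_1\xi_2\xi_3+\mathcal O(M^2K_4)$, so
$$1/\Omega=\mathcal O(M^{-2}K_3^{-1})\qquad\text{if }K_3\gg K_4.\tag{4.2}$$
Second, let $\eta_0=C_1K_3^3/M^2$ with $C_1$ a large constant. Then
$$\omega:=(1-\chi(\eta/\eta_0))\,\eta/\Omega=\mathcal O(M^{-2}),\tag{4.3}$$
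where $\omega=0$ wherever the cutoff vanishes. To see this, write $\Omega=\eta Q_{12}+\mathcal O(K_3^3)$. By dyadic decomposition, $\phi=(1-\chi(2\eta/\eta_0))/\eta$ is $\mathcal O(\eta_0^{-1})$. On the support of $\omega$ we have $\eta/\Omega=Q_{12}^{-1}\big(1+\phi\,\mathcal O(K_3^3M^{-2})\big)^{-1}$, and the Neumann series converges.

**Lemma 6.** *On an $n$-block,*
$$|\langle\sigma\rangle|\lessapprox\|\sigma\|\,N^{-1}a_M^2a_{K_3}^2\qquad(n\ge p+2),\tag{4.4}$$
$$|\langle\Omega\sigma\rangle|\lessapprox\|\sigma\|\,N^{-2}a_{K_3}^2\qquad(n\ge p).\tag{4.5}$$

*Proof.* Let $n\ge p+2=2r+2$. Form two disjoint groups of $r+1$ factors, one containing $f_1,f_3$ and the other $f_2,f_4$. By (3.6) and (3.2),
$$|\langle\sigma\rangle|\lessapprox\|\sigma\|\,N^{-1}a_M^2a_{K_3}a_{K_4}.\tag{4.6}$$

Now let $n\ge p$ and integrate (4.1). The boundary terms are $O(\|\sigma\|N^{-3}a_M^2)$. Each $Lf_j$ is either zero or $\partial_xP_{K_j}F(u)$. Expanding it produces $(n+k)$-blocks with symbols $\mathcal O(M\|\sigma\|)$. Their ordered frequencies satisfy $K_i'\gtrsim K_i$ for $i\le n$. Applying (4.6) and summing by (3.1), we get
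$$|\langle\Omega\sigma\rangle|\lessapprox\|\sigma\|\,MN^{-1}a_M^2a_{K_3}.\tag{4.7}$$

If $K_3\sim K_4$, then (4.4) is (4.6). If $K_3\gg K_4$, apply (4.7) to $\sigma/\Omega$, and use (4.2) together with $K_3^{-1}\le a_{K_3}$. This proves (4.4).

Finally, repeat the derivation of (4.7) with (4.4) in place of (4.6). Since $Ma_M^2\lesssim N^{-1}$, this gives (4.5). ∎

## 5. Proof of Proposition 2

Put $g(\xi)=\xi^3m(\xi)^2$ and $h(\xi)=\xi^3-g(\xi)$. On a block write $\mathbf g=\sum_j g(\xi_j)$ and $\mathbf h=\sum_j h(\xi_j)=\Omega-\mathbf g$.

The quantity $\mathcal E$ is the conserved energy minus $\frac12\int u\,D^2(1-m(D)^2)u\,dx$. Therefore
$$\frac{d\mathcal E}{dt}=i\int h(D)u\cdot F(u)\,dx=\sum_\ell\frac{ic_\ell}{\ell+2}\Lambda(\mathbf h;\underbrace{u,\dots,u}_{\ell+2},\underbrace{\rho,\dots,\rho}_{k-\ell}).\tag{5.1}$$
Expand this into $p$-blocks. Only $M\gtrsim N$ contributes, since $h=0$ on $[-N,N]$.

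Call a time-averaged contribution at scale $M$ *acceptable* if it is $\lessapprox N^{-3}M^{-1/50}$. Acceptable contributions sum to $O(N^{-3-1/60})$, which proves the proposition.

### 5.1. The symbol

**Lemma 7.** *On a $p$-block,*
$$\mathbf h=\sigma\Omega+\sum_{j\ge5}\xi_jR_j,\qquad \sigma=\mathcal O(1),\quad R_j=\mathcal O(a_{K_3}^{-2}),$$
*where $R_j=0$ unless $K_3\sim K_4$. If $K_3\ll M$, then*
$$\sigma=A(\xi_1,\xi_2)+\mathcal O(M^{-2}a_{K_3}^{-2}),\qquad A(x,y)=\frac{h(x)+h(y)}{x^3+y^3}.$$
*Here $A$ is extended smoothly across $x+y=0$. It is even and symmetric, and $|\partial^\alpha A|\lesssim M^{-|\alpha|}$ for $|x|\sim|y|\sim M$.*

*Proof.* If a linear form $\zeta$ is $O(K)$ on the block, then $g'(\zeta)=\mathcal O(a_K^{-2})$. This follows by decomposing $g'$ dyadically and summing a geometric series. Since $g$ is odd,
$$g(x)+g(y)=(x+y)\int_0^1g'\big(-y+\theta(x+y)\big)\,d\theta.\tag{5.2}$$

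*Case $K_3\ll M$.* We have $1-A=(g(x)+g(y))/(x^3+y^3)$. Use (5.2) when $xy<0$, and the quotient itself when $xy>0$. This gives $|\partial^\alpha(1-A)|\lesssim m(M)^2M^{-|\alpha|}$. By (5.2) again,
$$\mathbf h-A\Omega=\sum_{j\ge3}\big((1-A)\xi_j^3-g(\xi_j)\big)=(\xi_3+\xi_4)\,\mathcal O(a_{K_3}^{-2})+\sum_{j\ge5}\xi_j\,\mathcal O(a_{K_3}^{-2}).$$
Moreover,
$$\Omega=(\xi_3+\xi_4)(Q_{34}-Q_{12})+\sum_{j\ge5}\xi_j(\xi_j^2-Q_{12}).$$
Hence $\xi_3+\xi_4=\mathcal O(M^{-2})\Omega+\sum_{j\ge5}\xi_j\mathcal O(1)$, and substitution gives the decomposition. If $K_3\gg K_4$, use (4.2) to absorb $\sum\xi_jR_j$ into the term $\mathcal O(M^{-2}a_{K_3}^{-2})\Omega$.

*Case $K_3\sim M\gg K_4$.* Take $\sigma=\mathbf h/\Omega$ and use (4.2).

*Case $K_4\sim M$.* Let $\xi_4'=\xi_4+\sum_{j\ge5}\xi_j$ and $y=(\xi_1+\xi_2,\ \xi_1+\xi_3,\ \xi_2+\xi_3)$. For every smooth odd $\varphi$, the fundamental theorem of calculus gives
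$$\varphi(\xi_1)+\varphi(\xi_2)+\varphi(\xi_3)+\varphi(\xi_4')=-\tfrac12y_1y_2y_3\int_{[-\frac12,\frac12]^3}\varphi'''(\theta\cdot y)\,d\theta .$$
Let $\tilde g$ be $g$ times an even cutoff to $|\xi|\sim M$ that equals $1$ on the first four frequency ranges. Apply the identity to $\tilde g$ and to $\xi^3$. With $\sigma'=\frac16\int\tilde g'''(\theta\cdot y)\,d\theta=\mathcal O(m(M)^2)$, we obtain
$$\mathbf g-\sigma'\Omega=\tilde g(\xi_4)-\tilde g(\xi_4')-\sigma'(\xi_4^3-\xi_4'^3)+\sum_{j\ge5}\big(g(\xi_j)-\sigma'\xi_j^3\big)=\sum_{j\ge5}\xi_j\,\mathcal O(a_M^{-2}).$$
Take $\sigma=1-\sigma'$. ∎

Fix a dyadic number $K_*\sim M^{51/100}$. By (3.1),
$$N^{-2}a_{K_*}^2\lesssim N^{-3}M^{-1/50},\qquad a_M^2d_{K_j}\lesssim N^{-2}(N/M)^{1/2}.\tag{5.3}$$
So a term containing $\xi_jR_j$ is acceptable if it is
$$\lessapprox a_M^2d_{K_j}\,\mathcal S\qquad\text{with }\mathcal S\lesssim N^{-51/50}.\tag{5.4}$$
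In such terms $K_3\sim K_4$, so the norm of $R_j$ cancels the factor $a_{K_3}a_{K_4}$.

### 5.2. Blocks with $K_3>K_*$

The term $\langle\sigma\Omega\rangle$ is acceptable by (4.5) and (5.3). For the other terms we estimate $\|f_1f_2f_3f_4\,\partial_xf_j\|_1$ and put the remaining factors in $L^\infty$. Lemma 5 applies to $f_1,\dots,f_4$.

If $K_j\ll M$, use $\|f_1\partial_xf_j\|_2\|f_2\|_6\|f_3\|_6\|f_4\|_6$. This gives (5.4) with
$$\mathcal S=N^{-1/2}\big(N^{-11/8}N^{-7/8}N^{-7/8}\big)^{1/6}=N^{-49/48}.$$

If $K_j\sim M$, put all five factors in $L^5$ and use $\|f\|_5\le\|f\|_2^{1/10}\|f\|_6^{9/10}$. This gives $\mathcal S=(N^{-11/8})^{3/4}=N^{-33/32}$.

### 5.3. Blocks with $K_3\le K_*$: the remainders

Set $\varpi(\eta)=1_{\eta\ne0}$ if $M\le N^{3/2}$, and $\varpi=1$ otherwise. In the first case $2K_*\le N$, so $\mathbf h=h(\xi_1)+h(\xi_2)$ vanishes at $\eta=0$. Thus $\mathbf h=\varpi\mathbf h$ in both cases, and we may multiply the decomposition of Lemma 7 by $\varpi$.

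By (4.5), the term $\varpi(\sigma-A)\Omega$ contributes $\lessapprox N^{-2}M^{-2}$, which is acceptable. The term $\varpi A\Omega$ is treated in §5.4. We split $\varpi\xi_jR_j$ using the cutoff $\chi(\eta/\eta_0)$.

**Nonresonant part.** By (4.3), its symbol is $\Omega\tilde\sigma/\eta$ with
$$\tilde\sigma=\xi_jR_j\omega=\mathcal O(K_ja_{K_3}^{-2}M^{-2}).$$
Integrate (4.1) for the symbol $\tilde\sigma/\eta$. At each time use
$$\Big|\int\partial_x^{-1}(f_1f_2)\,f_3\cdots f_p\,dx\Big|\le\|f_1\|_{L^2}\|f_2\|_{L^2}\|f_3\cdots f_p\|_{L^1}.$$
If $K_4\ge2$, put $f_3,f_4$ in $L^2$ and the rest in $L^\infty$. The last norm is then $O(a_{K_3}^2K_j^{1/2}a_{K_j})$. If $K_4=1$, then $K_3\lesssim1$, and putting all $k$ factors in $L^k$ gives $O(N^{1/8})$.

By Lemma 4(ii) and Bernstein's inequality, replacing one $f_i$ by $Lf_i$ multiplies these bounds, after averaging in time, by a factor $\lessapprox K_i\beta_{K_i}\lesssim MN^{-1/2}$. The boundary terms carry the smaller factor $T_0^{-1}$. So (5.4) holds with
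$$\mathcal S=M^{-1}N^{-1/2}\big(K_*^{1/2}+N^{1/8}\big)\lesssim N^{-6/5}.$$

**Resonant part.** After expanding $\varpi R_j$ into translations, we must estimate the time average of
$$a_{K_3}^{-2}\int\big|\chi(D/\eta_0)(f_1f_2)\big|\,|\partial_xf_j|\,|f_3f_4G|\,dx,$$
where $G$ is a product of $p-5$ pieces.

Partition the frequency line into intervals $J$ of length $\lambda=\max(\eta_0,N^{-1})$. Let $P_J$ be the sharp projections, and put $S_i=(\sum_J|P_Jf_i|^2)^{1/2}$ for $i=1,2$. Under the cutoff, each interval for $f_1$ interacts with $O(1)$ intervals for $f_2$. So $|\chi(D/\eta_0)(f_1f_2)|$ is bounded by an average of translates of $S_1S_2$. We use three estimates.

- By Cauchy–Schwarz in frequency, $\|S_1\|_\infty\lesssim\lambda^{1/2}a_M$.
- We have $\|S_2\,\partial_xf_j\|_2\lessapprox N^{-1/2}a_Md_{K_j}$. Indeed, $\sum_J\pm P_Jf_2$ satisfies the same hypotheses in Lemma 3 as $f_2$, and we average the squared estimate over the signs.
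- We have $\|f_3f_4G\|_2\lessapprox\beta_{K_3}^{7/12}a_{K_3}^2$. For $K_4\ge2$ this follows from (3.4), Lemma 4(iv) and $(p-5)/r\ge\frac13$. For $K_4=1$ it follows from (3.2), since there are $p-3\ge r$ factors.

The contribution is therefore $\lessapprox a_M^2d_{K_j}\mathcal S$ with $\mathcal S=\lambda^{1/2}N^{-1/2}\beta_{K_3}^{7/12}$.

Suppose $\eta_0\ge1/(2N)$. Then $\lambda\sim K_3^3/M^2$. Since $K^{3/2}\beta_K^{7/12}$ is increasing and $\beta_{K_*}\sim N^{-1/2}$,
$$\mathcal S\lesssim K_*^{3/2}M^{-1}N^{-1/2-7/24}\lesssim N^{-47/200-19/24}=N^{-77/75}.$$
So (5.4) holds.

Suppose $\eta_0<1/(2N)$. Then only $\eta=0$ contributes, and the factor $\varpi$ makes the term vanish unless $M>N^{3/2}$. In that case $\mathcal S\lesssim N^{-1}$. By (5.3), the term is $\lessapprox N^{-3}(N/M)^{1/2}\le N^{-3}M^{-1/6}$, which is acceptable.

### 5.4. Blocks with $K_3\le K_*$: the main term

It remains to treat $\varpi A\Omega$. To exploit a cancellation, we first sum over all blocks with the given $M$. Let $\psi_K$ be the symbol of $P_K$, and put
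$$B(\xi_1,\xi_2)=A(\xi_1,\xi_2)\sum_{\substack{\max(K,K')=M\\ \min(K,K')\ge M/4}}\psi_K(\xi_1)\psi_{K'}(\xi_2).$$
Pairs with $\min(K,K')<M/4$ do not contribute, since $K_*\ll M$. The symbol $B$ is even, symmetric, bounded and smooth at scale $M$. We also write $B$ for the associated bilinear operator.

Let $\Pi=\varpi(D)$ and $U=P_{\le K_*}u$, and define
$$\mathcal C=\frac12\int B(u,u)\,\Pi F'(U)\,dx .$$
There are $\binom{\ell+2}2$ positions for the two high frequencies in (5.1), and $\frac1{\ell+2}\binom{\ell+2}2=\frac{\ell+1}2$. So by (4.1), the terms $\varpi A\Omega$ contribute exactly $\frac{d}{dt}\mathcal C-\frac12\mathcal R$ to (5.1), where
$$\mathcal R=\int\big[B(Lu,u)+B(u,Lu)\big]\Pi F'(U)\,dx+\int B(u,u)\,\Pi\big(F''(U)LU\big)\,dx .$$
The boundary terms are $\lessapprox N^{-3}a_M^2$, hence acceptable.

Insert $Lu=\partial_xF(u)$ and expand $\mathcal R$ into $(2p-2)$-blocks. Their symbols are $\mathcal O(M)$ and their top frequencies are $\gtrsim M$. Fix a small dyadic constant $c$. By (4.4), the blocks whose third frequency exceeds $cK_*$ contribute in total
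$$\lessapprox MN^{-1}a_M^2a_{K_*}^2\lesssim N^{-2}a_{K_*}^2 .$$
This is acceptable by (5.3).

In the other blocks exactly two factors have frequency above $cK_*$. Put $U_0=P_{\le cK_*}u$ and $Y=F'(U_0)$. The operator $P_{\le K_*}$ fixes $U_0$ and $F(U_0)$, and $F''(U_0)\partial_xF(U_0)=\frac12\partial_x(Y^2)$. Hence these blocks sum to
$$\mathcal R_0=\int\big[B(\partial_x(Yu),u)+B(u,\partial_x(Yu))\big]\Pi Y\,dx+\frac12\int B(u,u)\,\partial_x(Y^2)\,dx .$$

We claim that $\mathcal R_0$ can be written with symbols $\eta\,\mathcal O(1)$, where $\eta$ is the sum of the two high frequencies. This is clear for the second integral.

In the first integral write $Y=\Pi Y+y(t)$, with $y(t)$ constant in $x$. The constant gives $y(t)\int\partial_xB(u,u)\,\Pi Y\,dx$, which has the required form. What is left contains two copies of $\Pi Y$. Call their frequencies $\zeta$ and $\zeta'$. Take $\zeta$ to be the inner one in the first summand, and $\zeta'$ the inner one in the second. We have $\xi_2+\zeta'=-(\xi_1+\zeta)$ and $B(x,x')=B(-x',-x)$. So the symbol is
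$$\begin{aligned}
&i(\xi_1+\zeta)B(\xi_1+\zeta,\xi_2)+i(\xi_2+\zeta')B(\xi_1,\xi_2+\zeta')\\
&\qquad=i(\xi_1+\zeta)\big[B(\xi_1+\zeta,-\xi_1+\eta)-B(\xi_1+\zeta,-\xi_1)\big]\\
&\qquad=i\eta\,(\xi_1+\zeta)\int_0^1\partial_2B(\xi_1+\zeta,-\xi_1+\theta\eta)\,d\theta=\eta\,\mathcal O(1).
\end{aligned}$$
This proves the claim.

It remains to bound $\langle\eta\,\mathcal O(1)\rangle$ on $(2p-2)$-blocks with $K_1\sim K_2\sim M$ and $K_3\le K_*$.

- If $K_3\ge M^{1/4}$, use $\eta=\mathcal O(K_3)$ and (4.4). The bound is
$$N^{-1}a_M^2K_3a_{K_3}^2\lesssim N^{-2}M^{-1}\min(M^{1/4},N)^{-1}\lesssim N^{-3}M^{-1/4}.$$
- If $K_3<M^{1/4}$, then $\eta_0<1/(2N)$, so $\eta=\omega\Omega$ at every lattice point of the block. By (4.3) and (4.5), the bound is $N^{-2}M^{-2}$.

Both bounds are acceptable. This completes the proof of Proposition 2, and hence of Theorem 1. ∎

## Appendix: proof of (L2) for large data

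Here we work on $\mathbb T$ with the original $F$. Let $\mathbb P$ be the projection onto mean-zero functions. The gauge transform $v(t,x)=u\big(t,x-\int_0^t\overline{F'(u)}\big)$ is a homeomorphism of $C_tH^s$. It turns (1.1) into $Lv=\mathbb P\big(\mathbb P(F'(v))v_x\big)$.

With the usual Bourgain spaces $X^{s,b}$, define
$$\|v\|_{Y^s}=\|v\|_{X^{s,1/2}}+\|\langle\xi\rangle^s\hat v\|_{\ell^2_\xi L^1_\tau},\qquad \|G\|_{Z^s}=\|G\|_{X^{s,-1/2}}+\Big\|\frac{\langle\xi\rangle^s\hat G}{\langle\tau-\xi^3\rangle}\Big\|_{\ell^2_\xi L^1_\tau}.$$
Let $Y_\delta,Z_\delta$ be their restrictions to $[0,\delta]$, with $\delta\le1$. For $s\ge\frac12$, Proposition 1 and Section 3 of [4] give
$$\big\|\mathbb P\big(\mathbb P(v_1\cdots v_\ell)\partial_xv_{\ell+1}\big)\big\|_{Z_\delta}\lesssim\prod_i\|v_i\|_{Y_\delta},\qquad \|v\|_{Y_\delta}\lesssim\|v(0)\|_{H^s}+\|Lv\|_{Z_\delta}.$$
Sobolev's inequality in time gives $\|G\|_{Z_\delta}\lesssim\|1_{[0,\delta]}G\|_{X^{s,-1/3}}\lesssim\delta^{1/3}\|G\|_{X^{s,0}}$. By density of smooth functions, it follows that
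$$\limsup_{\delta\to0}\|v\|_{Y_\delta}\lesssim\|v(0)\|_{H^s}\qquad(v\in Y^s).\tag{A.1}$$

Choose a trigonometric polynomial $\phi$ with $\|u_0-\phi\|_{H^s}<\varepsilon$, and write $v=\phi+w$. Consider the equation for $w$ as $\delta\to0$. The terms independent of $w$ tend to zero in $Z_\delta$. By (A.1), the terms at least quadratic in $w$ obey bounds with constants depending only on $\|u_0\|_{H^s}$.

The linear terms have $Y_\delta\to Z_\delta$ norm tending to zero. This is clear for those with no derivative on $w$. The others are finite combinations of $e^{ijx}w_x$ with $j\ne0$. To treat them, take an extension of $w$ with $Y^s$ norm $O(1)$ and multiply it by $\chi(t/\delta)$. The standard cutoff estimates give $\|w\|_{X^{s,0}}\lesssim\delta^{1/2}$ and $\|w\|_{X^{s,1/2}}\lesssim\delta^{-1/10}$. There are two regions.

- Where $|\tau-\xi^3|\ge\xi^2$ or $|\xi|\lesssim_j1$, we have $\|w_x\|_{X^{s,0}}\lesssim_j\|w\|_{X^{s,1/2}}$. The contribution is $O_j(\delta^{1/3-1/10})$.
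- Elsewhere $|\tau-(\xi+j)^3|\sim_j\xi^2$. The $Z^s$ norm is then $\lesssim_j\|w\|_{X^{s,0}}\lesssim\delta^{1/2}$.

Choose first $\varepsilon$ and then $\delta$ small. The Duhamel map is then a contraction on a ball of radius $C\varepsilon$ in $Y_\delta$, uniformly for data within $\varepsilon$ of $\phi$. This gives existence and continuous dependence. By (A.1), any solution in $Y^s$ lies in such a ball for a short time, which gives uniqueness. ∎
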